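\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}

\begin{document}
\begin{center}
{\bf\large Mellin--Barnes integrals for Whittaker wave functions\\ from braid moves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give a short proof of the Mellin--Barnes formulas of Kharchev and Khoroshkin for the Whittaker wave functions of the four classical series. It rests on identities in groups of rank one and two and on Euler's gamma and beta integrals.
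\end{abstract}
\begin{center}{\it Keywords}: Whittaker function, Mellin--Barnes integral, Lusztig coordinates, braid move\end{center}

\section{Introduction}

{\bf 1}. Whittaker wave functions of a split real group are matrix elements of the principal series. By Kostant's work \cite{Ko} they are eigenfunctions of the open Toda chain. For $\GL(n,\R)$, Givental \cite{Gi} wrote them as integrals of an exponential function, while Kharchev and Lebedev \cite{KL} and Stade \cite{St} found integrals of products of Gamma functions. Gerasimov, Lebedev and Oblezin \cite{GLO} carried Givental's formula over to the classical groups by computing matrix elements of the fundamental representations in Lusztig coordinates; see \cite{La} for arbitrary type. Formulas of Mellin--Barnes type for orthogonal and symplectic groups appear in the work of Ishii and Stade \cite{Is,IS}.

Kharchev and Khoroshkin \cite{KK} obtained a closed Mellin--Barnes integral for each classical series, with one integration for each positive root. For $\GL(n,\R)$ an integral of this kind also results from a Fourier transform of Givental's formula \cite{GLO2}. The main work in \cite{KK} is to determine, series by series, a birational map of the unipotent subgroup, the Berenstein--Zelevinsky transform. This is done by entrywise calculations with matrices of arbitrary size. The map is then inverted, shown to preserve the logarithmic measure, and used as a change of variables.

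We prove the same four theorems without this transform. The exponent of the left Whittaker vector is a sum of functions $F_j$, one for each simple root, and $F_j$ is the reciprocal of the last Lusztig coordinate for any reduced word ending in $j$. When the rank grows by one, a row of factors is appended to the word. A letter crosses this row in at most two braid moves, apart from commutations. This gives a one-line recursion for $F_j$, and the integral over the new row splits into gamma and beta integrals. No matrix larger than $4\times4$ occurs, and absolute convergence comes out of the same computation.

The reduced words, the induction on the rank and the plan of passing to Mellin transforms of the Whittaker vectors are taken from \cite{KK}. Lemmas \ref{last}--\ref{moves} are known from \cite{Lu,BZ,GLO}; we include their proofs. The sum of the $F_j$ is one half of the potential of Berenstein and Kazhdan \cite{BK}, which has been computed for classical groups from generalized minors \cite{Na,KKN}. Bringing a letter to the end of a word by braid moves is also an old device. It is used for string cones by Littelmann \cite{Li} and for positive representations by Ip \cite{Ip}. Our contribution is to show that it can replace the computational part of \cite{KK}.
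\bigskip

{\bf 2}. Let $x=(x_1,\dots,x_n)$ be the standard coordinates on the Cartan subalgebra, let $\la\in\R^n$, and let $\Psi_\la(x)$ be the wave function defined in \eqref{psi}. The integration variables are $\ga_{k,l}$ and $\de_{k,l}$ with $1\le k<l\le n$, and $\ga_k$ with $1\le k\le n$, as far as they occur. A variable with indices outside these ranges is zero. We write $d\Omega$ for the product of the differentials of all the variables, each divided by $2\pi i$.

The contour $C$ is any translate of the imaginary plane on which the arguments of all Gamma functions in the numerator have positive real part. \emph{The integrals below converge absolutely on every such $C$.}

\begin{theorem}\label{tA}
For $\GL(n,\R)$,
\[
\Psi_\la(x)=e^{-i(\la,x)}\int_C e^{H}\prod_{k<l}\Gamma\big(\ga_{k,l}-\ga_{k+1,l}+i(\la_k-\la_{n+k-l+1})\big)\,\Gamma(\ga_{k,l}-\ga_{k+1,l+1})\,d\Omega,
\]
where $H=\sum_{k=1}^n(\ga_{1,n+2-k}-\ga_{1,n+1-k})x_k$.
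\end{theorem}

For the other series put $\sigma_{k,l}=\ga_{k,l}+\de_{k,l}$ for $l\le n$, and for $k<l<n$ put
\begin{equation}\label{xieta}
\xi_{k,l}=\ga_{k+1,l}+\de_{k,l}-\sigma_{k+1,l+1},\qquad
\eta_{k,l}=\sigma_{k,l+1}-\ga_{k+1,l}-\de_{k,l}.
\end{equation}
The forms $\xi_{k,n}$ and $\eta_{k,n}$ depend on the series. The three integrands share the factor
\[
K=\prod_{k<l}\Gamma\big(\xi_{k,l}+i(\la_k-\la_l)\big)\,\Gamma\big(\eta_{k,l}+i(\la_k+\la_l)\big)\,\Gamma(\ga_{k,l}-\ga_{k+1,l})\,\Gamma(\de_{k,l}-\de_{k+1,l}).
\]

\begin{theorem}\label{tD}
For $\SO(n,n)$, $n\ge2$, put $\xi_{k,n}=\ga_{k,n}-\de_{k+1,n}$ and $\eta_{k,n}=\de_{k,n}-\ga_{k+1,n}$. Then
\[
\Psi_\la(x)=e^{-i(\la,x)}\int_C e^{H}K\prod_{k=1}^{n-2}\frac{\Gamma(\sigma_{k,k+1}+2i\la_k)}{\Gamma(\sigma_{k,n}-\sigma_{k+1,n}+2i\la_k)}\,d\Omega,
\]
where $H=\sum_{l=2}^{n-1}\sigma_{1,l}(x_l-x_{l-1})+\ga_{1,n}(x_n-x_{n-1})-\de_{1,n}(x_{n-1}+x_n)$.
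\end{theorem}

Let $\kappa=1$ for $\SO(n+1,n)$ and $\kappa=2$ for $\Sp(2n,\R)$. For these groups put $\sigma_{k,n+1}=\kappa\ga_k$, use \eqref{xieta} for $l=n$ as well, and let
\begin{equation}\label{HBC}
H=\sum_{l=2}^{n}\sigma_{1,l}(x_l-x_{l-1})-\kappa\ga_1x_n .
\end{equation}

\begin{theorem}\label{tB}
For $\SO(n+1,n)$,
\[
\Psi_\la(x)=e^{-i(\la,x)}\int_C e^{H}K\,\Gamma(\ga_n+2i\la_n)\prod_{k=1}^{n-1}\Gamma(\sigma_{k,k+1}+2i\la_k)\prod_{k=1}^n\Gamma(\ga_k-\ga_{k+1})\,d\Omega .
\]
\end{theorem}

\begin{theorem}\label{tC}
For $\Sp(2n,\R)$,
\begin{multline*}
\Psi_\la(x)=e^{-i(\la,x)}\int_C e^{H}K\prod_{k=1}^{n-1}\frac{\Gamma(\sigma_{k,k+1}+2i\la_k)}{\Gamma(2\ga_k-2\ga_{k+1}+2i\la_k)}\\
\times\prod_{k=1}^n\Gamma(\ga_k-\ga_{k+1}+i\la_k)\,\Gamma(\ga_k-\ga_{k+1})\,d\Omega .
\end{multline*}
\end{theorem}

Contours $C$ exist arbitrarily close to the imaginary plane. In all four cases one may take $\Re\ga_{k,l}=\Re\de_{k,l}=5^{-k}\epsilon$ and $\Re\ga_k=2\cdot5^{-k}\epsilon$ with any $\epsilon>0$. We have corrected two misprints of \cite{KK}: the factor $i$ is missing there in the denominator of Theorem \ref{tC}, and the integration variable $\ga_1$ is listed among those set to zero.

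\section{Generalities}

\subsection{The wave function}

Let $G$ be one of the four groups, with Cartan subalgebra $\h$, maximal unipotent subgroups $N_\pm$, simple roots $\alpha_j$ and Chevalley generators $e_j,f_j,h_j$. We call the indices $j$ \emph{letters}. Put
\[
E_j(t)=\exp(te_j),\qquad Y_j(t)=\exp(tf_j),\qquad \bar s_j=E_j(1)Y_j(-1)E_j(1).
\]
For $w$ in the Weyl group, $\bar w$ is the product of the $\bar s_j$ along any reduced word of $w$. The longest element is $w_0$, its length is $d$, and $\rho$ is half the sum of the positive roots. Let $\chi^\pm_j:N_\pm\to\R$ be the homomorphisms such that $\chi_j^+(E_m(t))$ and $\chi_j^-(Y_m(t))$ equal $t$ for $m=j$ and vanish otherwise.

Fix a reduced word $(j_1,\dots,j_d)$ of $w_0$. Put $w_{(p)}=s_{j_1}\cdots s_{j_p}$ and $\beta_p=w_{(p-1)}\alpha_{j_p}$, so that $\beta_1,\dots,\beta_d$ are the positive roots. The map
\[
X(\bt)=E_{j_1}(t_1)\cdots E_{j_d}(t_d),\qquad \bt\in\R_{>0}^d,
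\]
is injective, and its image $N_*$ is the same for all reduced words \cite[Proposition 2.7]{Lu}. We say that the Lusztig coordinate $t_p$ has letter $j_p$ and root $\beta_p$. For a weight $\mu$ we write $\bt^\mu=\prod_pt_p^{(\mu,\beta_p^\vee)}$, and $d\bt/\bt$ stands for $\prod_p dt_p/t_p$.

Let $\mu=i\la-\rho$. The right and left Whittaker vectors are the functions
\[
v^R(z\,h\,z_+)=h^\mu\exp\Big(-\sum_j\chi^+_j(z_+)\Big),\qquad
v^L(z\,h\,\bar w_0\,y)=h^\mu\exp\Big(-\sum_j\chi^-_j(y)\Big),
\]
where $z,y\in N_-$, $z_+\in N_+$ and $h\in\exp\h$. Both factorizations are unique. Under right translations, $e_jv^R=-v^R$ and $f_jv^L=-v^L$. The wave function is
\begin{equation}\label{psi}
\Psi_\la(x)=e^{-(\rho,x)}\int_{N_*}\overline{v^L(X)}\;v^R(Xe^{-x})\,dX,\qquad x\in\h,
\end{equation}
where $dX$ is the Haar measure of $N_+$, normalized as in Lemma \ref{haar}.
\medskip

\noindent{\bf Remark}. This is the function of \cite{KK}, with the same normalization. There $v^L(X(\bt))$ is given as $v^R(X(-\bt)\bar w_0)$. Let $\theta$ be the automorphism that changes the signs of all $e_j$ and $f_j$. If $X(\bt)=zh\bar w_0y$, then $X(-\bt)\bar w_0=\theta(z)\,h\cdot\bar w_0^{-1}\theta(y)\bar w_0$. The two expressions agree because $\bar w_0^{-1}Y_j(-t)\bar w_0=E_m(t)$, where $\alpha_m=-w_0\alpha_j$.

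\subsection{The left Whittaker vector}

For $X=zh\bar w_0y$ put $F_j(X)=\chi^-_j(y)$ and $F=\sum_jF_j$. No reduced word enters this definition. Let $X_p$ be the product of the first $p$ factors of $X(\bt)$, and let $T_p=\prod_{q\le p}t_q^{\beta_q^\vee}\in\exp\h$.

\begin{lemma}\label{last}
For $\bt\in\R^d_{>0}$ there are $z,y_0,\dots,y_d\in N_-$ such that
\begin{equation}\label{bruhat}
X_q=z\,T_q\,\bar w_{(q)}\,y_q\qquad(0\le q\le d).
\end{equation}
In particular $v^L(X(\bt))=\bt^\mu e^{-F(X(\bt))}$. Moreover,
\begin{equation}\label{key}
F_{j_d}(X(\bt))=1/t_d .
\end{equation}
\end{lemma}

\begin{proof}
Start with $z=y_0=1$. Suppose that \eqref{bruhat} holds for $q<p$, and write $j=j_p$, $t=t_p$. The roots $w_{(q)}^{-1}\beta_p$ with $q<p$ are positive, and the last of them is $\alpha_j$. So we may multiply $z$ on the right by any element of the root subgroup of $-\beta_p$ and keep \eqref{bruhat} for $q<p$. This multiplies $y_{p-1}$ on the left by an arbitrary $Y_j(c)$. Arrange that $y_{p-1}=Y_j(-1/t)\,y$ with $y\in\ker\chi_j^-$.

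This kernel is the unipotent radical of a parabolic subgroup containing $E_j(t)$. Hence $yE_j(t)=E_j(t)y'$ with $y'\in\ker\chi_j^-$. The $2\times2$ identity
\[
Y_j(-1/t)\,E_j(t)=t^{h_j}\,\bar s_j\,Y_j(1/t)
\]
now gives \eqref{bruhat} for $q=p$, with $y_p=Y_j(1/t)\,y'$. At the last step this yields \eqref{key}.
\end{proof}

\begin{lemma}[{\cite{GLO}}]\label{haar}
The measure $dX=\bt^\rho\,d\bt/\bt$ is the restriction to $N_*$ of a Haar measure of $N_+$, the same for all reduced words.
\end{lemma}

\noindent Appendix A deduces this from \eqref{bruhat}.

\subsection{Braid moves}

By \eqref{key}, we only need to know what a braid move does to its last parameter. Below, all parameters are positive, and stars stand for positive numbers whose values play no role.

\begin{lemma}\label{moves}
{\rm a)} If $j$ and $m$ are joined by a simple edge of the Dynkin diagram, then
\begin{equation}\label{m3}
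E_j(a)\cdot E_m(b)E_j(c)=E_m(*)E_j(*)\cdot E_m(a'),\qquad \frac1{a'}=\frac1b+\frac cb\cdot\frac1a .
\end{equation}
{\rm b)} If they are joined by a double edge and $\kappa=-\alpha_j(h_m)$, then
\begin{equation}\label{m4}
\begin{gathered}
E_j(a)\cdot E_m(u)E_j(b)E_m(t)=E_m(*)E_j(*)E_m(*)\cdot E_j(a'),\\
\frac1{a'}=\frac{(1+t/u)^\kappa}{b}+\Big(\frac tu\Big)^{\kappa}\cdot\frac1a .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We read these off the transition maps of \cite{Lu} and \cite[Theorem 3.1]{BZ}. Part a) is the $3\times3$ identity $E_j(a)E_m(b)E_j(c)=E_m(\frac{bc}{a+c})E_j(a+c)E_m(\frac{ab}{a+c})$. If $\alpha_j$ is short and $\alpha_m$ is long, then
\[
E_j(a_1)E_m(a_2)E_j(a_3)E_m(a_4)=E_m\Big(\frac{a_2a_3^2a_4}{Q}\Big)E_j\Big(\frac QP\Big)E_m\Big(\frac{P^2}Q\Big)E_j\Big(\frac{a_1a_2a_3}P\Big),
\]
where $P=a_1a_2+(a_1+a_3)a_4$ and $Q=a_1^2a_2+(a_1+a_3)^2a_4$. To check this, take $e_j=e_{12}+e_{34}$ and $e_m=e_{23}$. An element of the group they generate is determined by its entries $(1,2)$, $(2,3)$, $(1,3)$, $(1,4)$, and on both sides these are $a_1+a_3$, $a_2+a_4$, $P$, $a_1a_2a_3$. This proves b) for $\kappa=1$. The anti-automorphism $X\mapsto\theta(X)^{-1}$ fixes every factor, so the identity may also be read from right to left. That is b) for $\kappa=2$.
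\end{proof}

Let $G'\subset G$ be the group of the same series with letters $2,3,\dots$; primes refer to $G'$. Our word for $w_0$ will be the word for $w_0'$ followed by a \emph{row}, so that $X=X'R$. For any letter $j$ of $G'$, some reduced word of $w_0'$ ends in $j$. By \eqref{key}, in that word $X'=\cdots E_j(a)$ with $1/a=F_j'(X')$. If commutations and the moves \eqref{m3}, \eqref{m4} carry this factor across $R$, and it comes out as $E_m(\tilde a)$, then $F_m(X)=1/\tilde a$, again by \eqref{key}. In every series the result will have the form
\begin{equation}\label{rec}
F(X'R)=f(R)+\sum_{j\ge2}c_j(R)\,F'_j(X'),\qquad c_j(R)>0 .
\end{equation}

\subsection{Using Mellin inversion}

Attach a complex exponent $g_p$ to each coordinate $t_p$, and put
\[
M(g)=\int_{\R_{>0}^d}\prod_pt_p^{-g_p}\,e^{-F(X(\bt))}\,\frac{d\bt}{\bt}.
\]
For a linear form $\varphi$ in the exponents, let $[\varphi]$ be its value at the point $g_p=(\la,\beta_p^\vee)$. Denote this point itself by $[g]$.

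\begin{proposition}\label{mb}
If $g^0\in\R_{>0}^d$ and $M(g^0)<\infty$, then
\begin{equation}\label{MB}
\Psi_\la(x)=e^{-i(\la,x)}\int_{\Re g=g^0}e^{H}\,M(g+i[g])\prod_p\Gamma(g_p)\frac{dg_p}{2\pi i},\qquad H=-\sum_pg_p\,\alpha_{j_p}(x).
\end{equation}
Both this integral and \eqref{psi} converge absolutely.
\end{proposition}

\begin{proof}
We have $Xe^{-x}=e^{-x}\cdot e^xXe^{-x}$, and this conjugation multiplies $t_p$ by $e^{\alpha_{j_p}(x)}$. So by Lemmas \ref{last} and \ref{haar},
\[
\Psi_\la(x)=e^{-i(\la,x)}\int_{\R_{>0}^d}\bt^{-i\la}\,e^{-F(X(\bt))}\prod_p\exp\big(-t_pe^{\alpha_{j_p}(x)}\big)\frac{d\bt}{\bt}.
\]
Substitute $e^{-y}=\frac1{2\pi i}\int_{\Re g_p=g^0_p}\Gamma(g_p)\,y^{-g_p}dg_p$ for the $p$-th factor of the product. The integral of the absolute value, over $\bt$ and $g$ together, is a constant times $M(g^0)\prod_p\int|\Gamma(g_p)|\,|dg_p|$. This is finite, so we may integrate over $\bt$ first.
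\end{proof}

\begin{lemma}\label{step}
Assume \eqref{rec}. Let $m_j$ be the sum of the exponents of the coordinates of $X'$ with letter $j$. Then $M=M'\cdot I$, where
\begin{equation}\label{row}
I=\int e^{-f(R)}\;\Pi\prod_{t_p\text{ in }R}\frac{dt_p}{t_p},\qquad \Pi=\prod_{t_p\text{ in }R}t_p^{-g_p}\prod_{j\ge2}c_j(R)^{-m_j}.
\end{equation}
The integral $M$ converges absolutely whenever $M'$ and $I$ do.
\end{lemma}

\begin{proof}
Fix $R$ and choose $h\in\exp\h'$ with $h^{\alpha_j}=c_j(R)$ for all $j\ge2$. The substitution $X'\to hX'h^{-1}$ multiplies the coordinates with letter $j$ by $c_j$. By the definition of $F_j'$, it divides $F'_j$ by $c_j$. So the integral over $X'$ equals $M'\prod_jc_j^{-m_j}$. The same computation with $\Re g$ in place of $g$ gives the convergence.
\end{proof}

We shall evaluate $I$ by Euler's formulas, valid for $A>0$ and $\Re\tau,\Re\xi,\Re\eta>0$:
\begin{equation}\label{euler}
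\int_0^\infty t^{-\tau}e^{-A/t}\,\frac{dt}t=\frac{\Gamma(\tau)}{A^{\tau}},\qquad
\int_0^\infty\frac{r^{\xi}}{(1+r)^{\xi+\eta}}\,\frac{dr}r=\frac{\Gamma(\xi)\Gamma(\eta)}{\Gamma(\xi+\eta)} .
\end{equation}
In each series the variables $\ga,\de$ are partial sums of the exponents. This change of variables is unitriangular, so $\prod_p dg_p/2\pi i=d\Omega$.

\section{$\GL(n,\R)$}

\subsection{Crossing a row}

Here $\alpha_j=\ve_j-\ve_{j+1}$, where $\ve_k(x)=x_k$. Take $X=R_{n-1}\cdots R_1$ with
\[
R_k=E_k(t_{k,n})E_{k+1}(t_{k,n-1})\cdots E_{n-1}(t_{k,k+1}).
\]
The word of $R_1$ by itself has the roots $\ve_1-\ve_2,\dots,\ve_1-\ve_n$, and $w_0'$ reverses the order of $\ve_2,\dots,\ve_n$. By induction, $t_{k,l}$ has root $\ve_k-\ve_l$. Its letter is $n+k-l$. Write $R=R_1$ and $t_l=t_{1,l}$.

\begin{proposition}
We have $F_{n-1}=1/t_2$ and
\[
F_{n+1-l}=\frac1{t_l}+\frac{t_{l-1}}{t_l}\,F'_{n+2-l}\qquad(3\le l\le n).
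\]
\end{proposition}

\begin{proof}
The first equality is \eqref{key}. Let $j=n+1-l$. The factor $E_{j+1}(a)$ commutes with the beginning of $R$, crosses $E_j(t_l)E_{j+1}(t_{l-1})$ by \eqref{m3} and takes the letter $j$. It then commutes with the rest of $R$.
\end{proof}

\subsection{Whittaker function}

\begin{proof}[Proof of Theorem \ref{tA}]
Give $t_{k,l}$ the exponent $\ga_{k,l}-\ga_{k+1,l+1}$. The exponents with letter $n+1-l$ add up to $\ga_{1,l}$, which gives the stated $H$. In the same way $m_{n+2-l}=\ga_{2,l}$. So in \eqref{row} we have $f=\sum_l1/t_l$ and
\[
\Pi=\prod_{l=2}^nt_l^{\ga_{2,l+1}-\ga_{1,l}}\prod_{l=3}^n\Big(\frac{t_l}{t_{l-1}}\Big)^{\ga_{2,l}}=\prod_{l=2}^nt_l^{-(\ga_{1,l}-\ga_{2,l})}.
\]
Thus $I=\prod_l\Gamma(\ga_{1,l}-\ga_{2,l})$. Starting from $M=1$ for $n=1$, induction gives
\[
M=\prod_{k<l}\Gamma(\ga_{k,l}-\ga_{k+1,l}),
\]
with absolute convergence on $C$. Finally, $[\ga_{k,l}]=\sum_{a=0}^{n-l}(\la_{k+a}-\la_{l+a})$ for $k\le l$, so $[\ga_{k,l}-\ga_{k+1,l}]=\la_k-\la_{n+k-l+1}$. Now \eqref{MB} is the stated formula.
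\end{proof}

\section{$\SO(n,n)$}

\subsection{Crossing a row}

Here $\alpha_j=\ve_j-\ve_{j+1}$ for $j<n$, and $\alpha_n=\ve_{n-1}+\ve_n$. Take $X=R_{n-1}\cdots R_1$ with
\[
R_k=E_k(u_{k,k+1})\cdots E_{n-2}(u_{k,n-1})\cdot E_n(u_{k,n})E_{n-1}(t_{k,n})\cdot E_{n-2}(t_{k,n-1})\cdots E_k(t_{k,k+1}).
\]
The two middle factors commute, and they make up all of $R_{n-1}$. The word of $R_1$ by itself has the roots
\[
\ve_1-\ve_2,\ \dots,\ \ve_1-\ve_{n-1},\quad \ve_1+\ve_n,\ \ve_1-\ve_n,\quad \ve_1+\ve_{n-1},\ \dots,\ \ve_1+\ve_2,
\]
and $w_0'$ negates $\ve_2,\dots,\ve_{n-1}$ and multiplies $\ve_n$ by $(-1)^n$. By induction, the roots of $t_{k,l}$ and $u_{k,l}$ are $\ve_k-\ve_l$ and $\ve_k+\ve_l$ respectively, except that the two are interchanged when $l=n$ and $n-k$ is even. Write $R=R_1$, $t_l=t_{1,l}$, $u_l=u_{1,l}$ and $r_l=t_l/u_l$.

\begin{proposition}\label{pD}
Let $n\ge3$. Then $F_1=1/t_2$,
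\begin{equation}\label{generic}
F_l=\frac{1+r_l}{t_{l+1}}+\frac{r_l}{r_{l+1}}\,F'_l
\end{equation}
for $2\le l\le n-2$, and
\[
F_{n-1}=\frac{1+r_{n-1}}{t_n}+r_{n-1}\frac{u_n}{t_n}\,F'_n,\qquad
F_{n}=\frac{1+r_{n-1}}{u_n}+r_{n-1}\frac{t_n}{u_n}\,F'_{n-1}.
\]
\end{proposition}

\begin{proof}
The first equality is \eqref{key}. For $2\le l\le n-2$, the factor $E_l(a)$ crosses $E_{l-1}(u_l)E_l(u_{l+1})$ by \eqref{m3} and takes the letter $l-1$. Later it crosses $E_l(t_{l+1})E_{l-1}(t_l)$ and takes the letter $l$ again. It commutes with everything else that it meets. Hence
\[
F_l=\frac1{t_{l+1}}+\frac{t_l}{t_{l+1}}\Big(\frac1{u_l}+\frac{u_{l+1}}{u_l}F_l'\Big),
\]
which is \eqref{generic}. Likewise $E_n(a)$ crosses $E_{n-2}(u_{n-1})E_n(u_n)$ and then $E_{n-1}(t_n)E_{n-2}(t_{n-1})$, and comes out with the letter $n-1$. This gives $F_{n-1}$. Exchanging the two middle factors gives $F_n$.
\end{proof}

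\subsection{Whittaker function}

\begin{proof}[Proof of Theorem \ref{tD}]
Give $t_{k,l}$ the exponent $\ga_{k,l}-\ga_{k+1,l}$ and $u_{k,l}$ the exponent $\de_{k,l}-\de_{k+1,l}$. Adding the exponents letter by letter gives the stated $H$, and also
\[
m_l=\sigma_{2,l+1}\quad(2\le l\le n-2),\qquad m_{n-1}=\ga_{2,n},\qquad m_n=\de_{2,n}.
\]
For $n=2$, \eqref{key} gives $F=1/t_{1,2}+1/u_{1,2}$, so $M=\Gamma(\xi_{1,2})\Gamma(\eta_{1,2})$. Let $n\ge3$ and put $\tau_l=\sigma_{1,l}-\sigma_{2,l}$. Then
\[
\tau_2=\sigma_{1,2},\qquad \xi_{1,l}+\eta_{1,l}=\tau_{l+1}\quad(l<n),\qquad \xi_{1,n}+\eta_{1,n}=\tau_n,
\]
so every $\tau_l$ has positive real part on $C$. For $l<n$ use $r_l$ in place of $u_l=t_l/r_l$ as a variable in \eqref{row}. The exponent of $r_l$ in $\Pi$ is $(\de_{1,l}-\de_{2,l})+\sigma_{2,l}-\sigma_{2,l+1}=\xi_{1,l}$, and we get
\[
\Pi=t_n^{-\xi_{1,n}}u_n^{-\eta_{1,n}}\prod_{l=2}^{n-1}t_l^{-\tau_l}r_l^{\xi_{1,l}},\qquad
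f=\frac1{t_2}+\sum_{l=2}^{n-1}\frac{1+r_l}{t_{l+1}}+\frac{1+r_{n-1}}{u_n}.
\]
By \eqref{euler}, integrating first over $t_2,\dots,t_n,u_n$ and then over the $r_l$,
\[
I=\Gamma(\xi_{1,n})\Gamma(\eta_{1,n})\prod_{l=2}^{n-1}\Gamma(\tau_l)\int_0^\infty\frac{r^{\xi_{1,l}}}{(1+r)^{\tau_{l+1}}}\frac{dr}r
=\frac{\Gamma(\tau_2)}{\Gamma(\tau_n)}\prod_{l=2}^n\Gamma(\xi_{1,l})\Gamma(\eta_{1,l}).
\]
By induction, with absolute convergence on $C$,
\[
M=\prod_{k=1}^{n-2}\frac{\Gamma(\sigma_{k,k+1})}{\Gamma(\sigma_{k,n}-\sigma_{k+1,n})}\prod_{k<l}\Gamma(\xi_{k,l})\Gamma(\eta_{k,l}).
\]

It remains to find the shifts by $\la$. The list of roots gives $[\sigma_{k,l}]=2(\la_k+\dots+\la_{l-1})$ for $l\le n$, and $[\ga_{k+1,l}+\de_{k,l}]=[\sigma_{k+1,l}]+\la_k+\la_l$ for $l<n$. Hence
\begin{equation}\label{shift}
[\sigma_{k,l}-\sigma_{k+1,l}]=2\la_k,\qquad[\xi_{k,l}]=\la_k-\la_l,\qquad[\eta_{k,l}]=\la_k+\la_l,
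\end{equation}
the last two so far for $l<n$. Next, $[\ga_{k,n}]$ and $[\de_{k,n}]$ equal $\la_k+\dots+\la_{n-1}\mp\epsilon_k\la_n$ respectively, where $\epsilon_k\in\{0,1\}$ is the parity of $n-k$. Since $\epsilon_k+\epsilon_{k+1}=1$, \eqref{shift} holds for $l=n$ too. Now \eqref{MB} is the stated formula.
\end{proof}

\section{$\SO(n+1,n)$ and $\Sp(2n,\R)$}

\subsection{Crossing a row}

Here $\alpha_j=\ve_j-\ve_{j+1}$ for $j<n$, and $\alpha_n=\kappa\ve_n$, so that $\kappa=-\alpha_n(h_{n-1})$. Take $X=R_n\cdots R_1$ with
\[
R_k=E_k(u_{k,k+1})\cdots E_{n-1}(u_{k,n})\cdot E_n(b_k)\cdot E_{n-1}(t_{k,n})\cdots E_k(t_{k,k+1}).
\]
The word of $R_1$ by itself has the roots $\ve_1-\ve_2,\dots,\ve_1-\ve_n$, $\kappa\ve_1$, $\ve_1+\ve_n,\dots,\ve_1+\ve_2$, and $w_0'$ negates $\ve_2,\dots,\ve_n$. So $t_{k,l}$, $u_{k,l}$ and $b_k$ have the roots $\ve_k-\ve_l$, $\ve_k+\ve_l$ and $\kappa\ve_k$. We keep the abbreviations $t_l,u_l,r_l$.

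\begin{proposition}
Let $n\ge2$. Then $F_1=1/t_2$, formula \eqref{generic} holds for $2\le l\le n-1$, and
\[
F_n=\frac{(1+r_n)^\kappa}{b_1}+r_n^\kappa\,F_n' .
\]
\end{proposition}

\begin{proof}
For $l<n$ the factor $E_l(a)$ makes the same two moves as in Proposition \ref{pD}. The factor $E_n(a)$ crosses $E_{n-1}(u_n)E_n(b_1)E_{n-1}(t_n)$ by \eqref{m4} and commutes with the other factors of the row.
\end{proof}

\subsection{Whittaker functions}

\begin{proof}[Proof of Theorems \ref{tB} and \ref{tC}]
Give $t_{k,l}$ and $u_{k,l}$ the same exponents as for $\SO(n,n)$, and give $b_k$ the exponent $\ga_k-\ga_{k+1}$. Then $H$ is \eqref{HBC}, $m_l=\sigma_{2,l+1}$ for $l<n$, and $\kappa m_n=\kappa\ga_2=\sigma_{2,n+1}$.

For $n=1$ we have $F=1/b_1$ and $M=\Gamma(\ga_1)$. For $n\ge2$ put again $\tau_l=\sigma_{1,l}-\sigma_{2,l}$. Now $\xi_{1,l}+\eta_{1,l}=\tau_{l+1}$ for all $2\le l\le n$, and $\tau_{n+1}=\kappa(\ga_1-\ga_2)$. In the variables $t_l,r_l,b_1$,
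\[
\Pi=b_1^{-(\ga_1-\ga_2)}\prod_{l=2}^nt_l^{-\tau_l}r_l^{\xi_{1,l}},\qquad
f=\frac1{t_2}+\sum_{l=2}^{n-1}\frac{1+r_l}{t_{l+1}}+\frac{(1+r_n)^\kappa}{b_1}.
\]
Integration over $t_2,\dots,t_n,b_1$ and then over the $r_l$ gives
\[
I=\Gamma(\ga_1-\ga_2)\prod_{l=2}^{n}\Gamma(\tau_l)\int_0^\infty\frac{r^{\xi_{1,l}}}{(1+r)^{\tau_{l+1}}}\frac{dr}r
=\frac{\Gamma(\ga_1-\ga_2)\Gamma(\tau_2)}{\Gamma(\tau_{n+1})}\prod_{l=2}^n\Gamma(\xi_{1,l})\Gamma(\eta_{1,l}).
\]
By induction, with absolute convergence on $C$,
\[
M=\Gamma(\ga_n)\prod_{k=1}^{n-1}\frac{\Gamma(\ga_k-\ga_{k+1})\,\Gamma(\sigma_{k,k+1})}{\Gamma\big(\kappa(\ga_k-\ga_{k+1})\big)}\prod_{k<l}\Gamma(\xi_{k,l})\Gamma(\eta_{k,l}).
\]
The coroot of $\kappa\ve_k$ is $2\ve_k/\kappa$, so $[\ga_k-\ga_{k+1}]=2\la_k/\kappa$. The two formulas preceding \eqref{shift} therefore hold now for $l\le n+1$ and $l\le n$ respectively, and \eqref{shift} follows for all $k<l\le n$. For $\kappa=1$ the denominators in $M$ cancel, and \eqref{MB} is Theorem \ref{tB}. For $\kappa=2$ it is Theorem \ref{tC}.
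\end{proof}

\appendix
\section*{Appendix}
\section{Proof of Lemma \ref{haar}}

Let $\mathfrak g$, $\mathfrak n_\pm$ be the Lie algebras of $G$, $N_\pm$, and let $\mathfrak b_-=\h+\mathfrak n_-$. The root vectors $e_{\beta_p}=\Ad(\bar w_{(p-1)})e_{j_p}$ agree up to sign with a Chevalley basis of $\mathfrak n_+\cong\mathfrak g/\mathfrak b_-$. Take the Haar measure for which they span unit volume. Its density in the coordinates $\bt$ is the absolute value of the determinant of the vectors
\[
(\partial X/\partial t_p)\,X^{-1}=\Ad(X_{p-1})\,e_{j_p},\qquad p=1,\dots,d.
\]
Insert \eqref{bruhat}. The common factor $\Ad(z)$ is unipotent on $\mathfrak g/\mathfrak b_-$ and may be dropped. Since $\alpha_{j_p}$ is simple, $\Ad(y_{p-1})e_{j_p}\in e_{j_p}+\mathfrak b_-$. Therefore
\[
\Ad\big(T_{p-1}\bar w_{(p-1)}y_{p-1}\big)\,e_{j_p}\ \in\ T_{p-1}^{\beta_p}\,e_{\beta_p}+\sum_{q<p}\R\,e_{\beta_q}+\mathfrak b_- .
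\]
The determinant is thus triangular and equals $\prod_{q<p}t_q^{(\beta_p,\beta_q^\vee)}$. We have $\sum_{p>q}\beta_p=\rho+w_{(q)}\rho$ and $w_{(q)}^{-1}\beta_q=-\alpha_{j_q}$. So the exponent of $t_q$ is $(\rho,\beta_q^\vee)-1$, as required. \qed

\end{document}
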